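\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\rd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{{\rm i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A variational principle for complex eigenvalues]{A variational principle for eigenvalues of Schr\"odinger operators with complex potentials on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least $L^q$ norm of a complex potential $V$ for which a given number $z$ is an eigenvalue of $-\Delta_g+V$ on a compact manifold. It is given by a variational formula involving only the free resolvent. Thus eigenvalue bounds for complex potentials are equivalent to $L^p\to L^{p'}$ resolvent estimates, on every manifold and at every $z$. We use this to determine the set of possible eigenvalues outside a parabola on all manifolds, and near the Laplace spectrum on Zoll manifolds. On flat tori we obtain sharp frequency-independent bounds for $q>(n+1)/2$. We also treat dissipative potentials, fixed potentials and Euclidean space.
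\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{The variational principle}
Let $(M,g)$ be a closed Riemannian manifold with $n=\dim M\geq2$. We study the $m$-sectorial operators
\[
H_V=-\Delta_g+V\quad\text{on }L^2(M),\qquad V\in L^q(M;\C).
\]
Throughout, either $n/2<q\leq\infty$, or $q=n/2$ and $n\geq3$. The exponent $p$ is defined by $1/p-1/p'=1/q$, and
\[
R(z)=(-\Delta_g-z)^{-1},\qquad \sigma=\max\Big(\frac n{2q}-\frac12,\frac{n-1}{4q}\Big).
\]
Let $\lambda_k^2$ be the eigenvalues of $-\Delta_g$. For $q>n/2$ and $\rho=\|V\|_q$, Cuenin \cite{Cu} proved that
\begin{equation}\label{inclusion}
\spec(H_V)\subset\bigcup_{k}D(\lambda_k^2,Cr_k)\cup\{z:|z|^{\frac12}(1+|z|)^{-\sigma}\leq C\rho\},
\end{equation}
where $r_k=\rho(1+\lambda_k)^{2\sigma}$. He also showed that these radii are optimal on Zoll manifolds. Like Frank's Euclidean bound \cite{Fr1}, this inclusion is deduced from a resolvent estimate by means of the implication
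\begin{equation}\label{oneway}
z\in\spec(H_V)\setminus\spec(-\Delta_g)\quad\Longrightarrow\quad \|V\|_q\,\|R(z)\|_{p\to p'}\geq1.
\end{equation}
In \eqref{oneway}, an eigenvalue of a non-normal operator has been estimated by its norm, so one might expect a substantial loss. Our main result is that \eqref{oneway} can always be reversed. We allow a complex background potential $V_0\in L^q(M)$ and set
\[
m_q(z;V_0)=\inf\{\|V\|_q:z\in\spec(H_{V_0+V})\},\qquad m_q(z)=m_q(z;0).
\]
The best possible inclusion of the form \eqref{inclusion} is described by the sublevel sets of $m_q$. For an operator $G:L^p\to L^{p'}$, put
\[
[G]_p=\sup_{\|f\|_p=1}\Big|\int_M f\,Gf\,\rd x\Big|.
\]
Here $f$ is complex-valued, and there is no complex conjugation in the integral.

\begin{theorem}\label{main}
Let $V_0\in L^q(M)$, $z\notin\spec(H_{V_0})$ and $G=(H_{V_0}-z)^{-1}$.

\noindent i) Let $0\leq W\in L^q(M)$. There is a potential $V$ with $|V|\leq W$ and $z\in\spec(H_{V_0+V})$ if and only if $\|W^{1/2}GW^{1/2}\|\geq1$.

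\noindent ii) We have
\begin{equation}\label{principle}
m_q(z;V_0)=\frac1{[G]_p},\qquad\text{and}\qquad 1\leq m_q(z;V_0)\,\|G\|_{p\to p'}\leq2^{1/q}.
\end{equation}

\noindent iii) If $q>n/2$, there is an $f$ with $\|f\|_p=1$ and $\int f\,Gf\,\rd x=[G]_p$. For any such $f$, the infimum defining $m_q(z;V_0)$ is attained by $V=-[G]_p^{-1}|f|^{-p}f^2$, where $V=0$ on $\{f=0\}$.
\end{theorem}

\begin{remark}
(i) For $q>n/2$, the theorem gives the identity
\[
\bigcup_{\|V\|_q\leq\rho}\spec(H_V)=\spec(-\Delta_g)\cup\{z:[R(z)]_p\geq1/\rho\}.
\]

\noindent (ii) For the lowest eigenvalue of a real potential, the corresponding statement is the classical duality between Keller's problem \cite{Ke} and Sobolev inequalities; see \cite{DELL} for manifolds. That duality rests on the min-max principle, which is not available here.

\noindent (iii) For $q=\infty$, the theorem says that the pseudospectrum $\{z:\|(H_{V_0}-z)^{-1}\|\geq1/\rho\}$ is the union of the spectra of $H_{V_0+V}$ over $\|V\|_\infty\leq\rho$. So potentials move the spectrum exactly as far as arbitrary bounded operators of the same norm.
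\end{remark}

\subsection{Dissipative potentials}
A sign condition on $\im V$ changes $m_q$ by at most an absolute factor. If instead one measures the size of $|V|^2/\im V$, there is a second exact formula, in which the resolvent is replaced by its imaginary part. Let $m_q^+(z)$ be the infimum of $\|W\|_q$ over all $W\geq0$ for which there is a $V$ with
\[
|V|^2\leq W\im V\quad\text{and}\quad z\in\spec(H_V).
\]

\begin{theorem}\label{diss}
Let $\im z>0$. Then
\begin{gather}
\inf\{\|V\|_q:\im V\geq0,\ z\in\spec(H_V)\}\leq\tfrac52\,m_q(z),\label{diss1}\\
m_q^+(z)=\|\im R(z)\|_{p\to p'}^{-1}.\label{diss2}
\end{gather}
\end{theorem}

\begin{remark}
Formula \eqref{diss2} gives a spectral meaning to the cluster norms
\[
S_q(E,t)=\|\mathbf 1(|{-\Delta_g}-E|\leq t)\|_{2\to p'}^2.
\]
Indeed, comparing the Poisson kernel with step functions gives, for $\eta>0$,
\begin{equation}\label{poisson}
\frac{S_q(E,\eta)}{2\eta}\leq\|\im R(E+\I\eta)\|_{p\to p'}\lesssim\frac1\eta\sum_{j\in\Z}\frac{S_q(E+j\eta,\eta)}{1+j^2}.
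\end{equation}
\end{remark}

\subsection{General manifolds, Zoll manifolds and tori}
We always write $\sqrt z=\lambda+\I\mu$ with $\lambda\geq0$. Outside the parabola $|\mu|=1$, the order of magnitude of $m_q$ does not depend on the geometry.

\begin{theorem}\label{general}
Let $\gamma=\max(0,1-\frac{n+1}{2q})$. On every closed manifold,
\begin{equation}\label{generalbound}
m_q(z)\lesssim|z|^{\frac12-\sigma}(1+|\mu|)^{\gamma},\qquad|z|\geq1,
\end{equation}
and the reverse inequality holds when $|\mu|\geq1$.
\end{theorem}

For $q\leq(n+1)/2$, every point with $|z|\geq1$ of the second set in \eqref{inclusion} is therefore an eigenvalue for some potential, up to the value of $C$. For larger $q$, the radius of that set is still optimal for large $\rho$, and Theorem \ref{general} gives the correct, smaller shape.

Inside the parabola the geometry matters. Suppose first that $M$ is a Zoll manifold with geodesics of period $2\pi$. By \cite{We}, there are $\alpha,a\geq0$ and numbers $E_k=(k+\alpha)^2+O(1)$ such that all large eigenvalues lie in the intervals $[E_k-a,E_k+a]$. On the round sphere we take $E_k=k(k+n-1)$ and $a=0$. The numbers $S_k=S_q(E_k,a)$ satisfy $S_k\approx k^{2\sigma}$ for large $k$; see \cite{So} and \cite[Section 3]{Cu}.

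\begin{theorem}\label{zoll}
On a Zoll manifold, for $k\gg1$ and $2a<|z-E_k|\leq k/4$,
\[
\frac1{m_q(z)}=\frac{S_k}{|z-E_k|}\Big(1+O\Big(\frac{|z-E_k|}k+\frac a{|z-E_k|}\Big)\Big).
\]
\end{theorem}

When $a\ll\rho S_k\ll k$, the optimal radius in \eqref{inclusion} is thus asymptotically $\rho S_k$, including the constant. Flat tori behave quite differently. Put $d(z)=\dist(z,\spec(-\Delta_g))$.

\begin{theorem}\label{torus}
Let $M=\R^n/\Gamma$ be any flat torus, $n\geq3$, and let $(n+1)/2<q<\infty$. Then
\begin{equation}\label{toruslower}
m_q(z)\gtrsim\min\big(d(z),d(z)^{1-2\sigma}\big),\qquad|\mu|<1.
\end{equation}
Conversely, there are eigenvalues $E_j\to\infty$ of $-\Delta_g$ such that
\begin{equation}\label{torusupper}
m_q(z)\lesssim\min\big(|z-E_j|,|z-E_j|^{1-2\sigma}\big)\quad\text{for all }z\text{ and }j.
\end{equation}
Hence \eqref{inclusion} holds with the radii $r_k=\rho+\rho^{\frac{2q}{2q-n+1}}$, which do not depend on $k$, and this function of $\rho$ is optimal. In particular, $\spec(H_V)$ lies in a horizontal strip.
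\end{theorem}

\begin{remark}
The proof of \eqref{toruslower} uses the lossless decoupling theorem in the recent preprint of Wan and Yang \cite{WY}; nothing else in this paper depends on it. With the theorem of Bourgain and Demeter \cite{BD} in its place, the same proof gives \eqref{toruslower} up to a factor $(1+|z|)^{-\eps}$, for all $n\geq2$ and $(n+1)/2\leq q<\infty$.
\end{remark}

\subsection{Fixed potentials}
The optimal potentials above depend on $z$, as do those in \cite{Cu}. Resolvent estimates also decide where the large eigenvalues of a single operator can lie.

\begin{theorem}\label{fixed}
Let $q<\infty$, and let $\Omega\subset\C$ be an unbounded open set in which $|\im z|\to\infty$ as $|z|\to\infty$. If
\begin{equation}\label{uniform}
\limsup_{\Omega\ni z\to\infty}\|R(z)\|_{p\to p'}<\infty,
\end{equation}
then $H_V$ has finitely many eigenvalues in $\Omega$ for every $V\in L^q(M)$. If \eqref{uniform} fails, then $H_V$ has infinitely many eigenvalues in $\Omega$ for all $V$ in a dense $G_\delta$ subset of $L^q(M)$.
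\end{theorem}

For $q=n/2$, condition \eqref{uniform} is the uniform Sobolev inequality of \cite{DKS}. The problem of finding its region of validity, studied in \cite{BSSY}, is thus a problem about eigenvalues. We record three consequences.

\begin{corollary}\label{cor}
i) If $q<\infty$ and $V\in L^q(M)$, the eigenvalues of $H_V$ satisfy $\im z=o(|z|^\sigma)$. On a Zoll manifold no rate is possible: if $\eps(t)$ is continuous and decreases to $0$, then a Baire generic $V\in L^q(M)$ has infinitely many eigenvalues with $|\im z|>\eps(|z|)|z|^\sigma$.

\noindent ii) On $M=\R^n/2\pi\Z^n$, $n\geq3$, the following are equivalent.
\begin{itemize}
\item[(a)] Bourgain's conjecture \cite{Bo}: for every $\eps>0$, eigenfunctions $e$ with eigenvalue $N\geq1$ satisfy $\|e\|_{2n/(n-2)}\lesssim_\eps N^\eps\|e\|_2$.
\item[(b)] For all $q\in(n/2,\infty)$, $V\in L^q(M)$ and $\eps>0$, only finitely many eigenvalues of $H_V$ satisfy $|\im z|>|z|^\eps$.
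\end{itemize}

\noindent iii) On every closed manifold, a Baire generic $V\in L^\infty(M)$ satisfies
\[
\lim_{t\to+\infty}t^{-1}\log\|\e^{-\I tH_V}\|=\sup\{\im z:z\in\spec(H_V)\}.
\]
\end{corollary}

We do not determine $m_q$ on tori for $q\leq(n+1)/2$. By ii), doing so would decide Bourgain's conjecture.

\subsection{Comparison with the Euclidean case}
Frank \cite{Fr1} proved that $|z|^{q-n/2}\leq C\int|V|^q$ for eigenvalues $z\notin[0,\infty)$ on $\R^n$, when $n/2<q\leq(n+1)/2$, and he found a weaker substitute for larger $q$ \cite{Fr3}. B\"ogli and Cuenin \cite{BC} showed that the substitute is sharp, thereby disproving the Laptev--Safronov conjecture. Our method recovers this, at every $z$, and it also gives access to best constants.

\begin{theorem}\label{euclid}
Theorem \ref{main} i), ii) and Theorem \ref{diss} hold on $\R^n$ for $V_0=0$, $q<\infty$ and $z\notin[0,\infty)$, and
\[
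m_q(z)\approx|z|^{\frac12-\sigma}|\mu|^\gamma.
\]
On $\R^3$, if $0\leq W\in L^2$ and $|V|^2\leq W\im V$, every eigenvalue of $-\Delta+V$ with $\im z>0$ satisfies
\begin{equation}\label{sixteen}
|z|^{1/2}\leq\frac1{16}\int_{\R^3}W^2\,\rd x,
\end{equation}
and the constant $1/16$ is optimal.
\end{theorem}

\begin{remark}
(i) The best constant in Frank's inequality equals the supremum of $[R(z)]_p^q$ over $|z|=1$, $z\neq1$.

\noindent (ii) We also obtain a converse to Kato's smoothness theorem. Suppose that $0\leq W\in L^q(\R^n)$ and that no $V$ with $|V|\leq W$ produces an eigenvalue off $[0,\infty)$. Then $\sup_z\|W^{1/2}R(z)W^{1/2}\|\leq1$. By \cite{Ka}, $-\Delta+V$ is then similar to $-\Delta$ whenever $|V|\leq cW$ with $c<1$.
\end{remark}

\subsection{Earlier work and method}
Resolvent estimates on compact manifolds were proved in \cite{DKS,BSSY,FS,BDK,Cu24}. The resulting eigenvalue bounds of \cite{Cu} have since been extended to more general operators \cite{St} and to random potentials \cite{CMS}. Optimality has been shown by separate constructions. The one in \cite{Cu} perturbs an isolated cluster using an operator Rouch\'e theorem, and so depends on large spectral gaps.

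The closest predecessor of our argument is \cite{BC}. There a potential is built from a real eigenfunction of the \emph{imaginary part} of the Birman--Schwinger operator. This is, in substance, the inequality ``$\leq$'' in \eqref{diss2}, and several of our upper bounds for $m_q$ could also be derived from it. That construction needs a self-adjoint background and does not see the real part of the resolvent, so it does not reverse \eqref{oneway}.

Our proof uses that the whole Birman--Schwinger operator $K$ equals its transpose. By a theorem of Takagi \cite{Ta} (see also \cite{GP}), $Kh=\|K\|\overline h$ for some $h\neq0$. Since $h$ and $\overline h$ have the same modulus, the phase of the potential can be chosen to turn this singular vector into an eigenvector. The matrix version of this observation is known in control theory \cite{YK}. Sj\"ostrand \cite{Sj} used the same symmetry to study random multiplicative perturbations.

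\subsection*{Notation}
Implicit constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $(M,g)$ and $q$ unless indicated. We abbreviate the norms of $L^r$ and of operators $L^r\to L^s$ by $\|\cdot\|_r$ and $\|\cdot\|_{r\to s}$, and omit the subscript for $L^2$. The inner product $\langle\cdot,\cdot\rangle$ is antilinear in its first argument, and $D(z,r)$ is a closed disk. An operator $T$ is \emph{complex symmetric} if $\int f\,Tg\,\rd x=\int g\,Tf\,\rd x$ for all $f,g$.

\section{Birman--Schwinger operators}\label{secBS}

Under our assumptions on $q$, the Sobolev space $H^1$ embeds in $L^{p'}$, so $\|V\|_{H^1\to H^{-1}}\lesssim\|V\|_q$. If $0\leq W\in L^q$, multiplication by $W^{1/2}$ is compact from $H^1$ to $L^2$, as one sees by approximating with bounded functions. The operators $H_V$ are defined by their forms on $H^1$ and have discrete spectrum.

The resolvent $G=(H_{V_0}-z)^{-1}$ maps $H^{-1}$ to $H^1$, and hence $L^p$ to $L^{p'}$. It is complex symmetric, because with $u=Gf$ and $v=Gg$ we have
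\[
\int f\,Gg\,\rd x=\int\big(\nabla u\cdot\nabla v+(V_0-z)uv\big)\,\rd x=\int g\,Gf\,\rd x.
\]
Thus $K_W=W^{1/2}GW^{1/2}$ is compact and complex symmetric on $L^2$. For bounded measurable $\phi$, the Birman--Schwinger principle reads
\begin{equation}\label{BS}
z\in\spec(H_{V_0+\phi W})\iff k+\phi K_Wk=0\ \text{ for some }0\neq k\in L^2.
\end{equation}
The eigenfunction $u$ and the vector $k$ determine each other through $u=GW^{1/2}k$ and $k=-\phi W^{1/2}u$.

The next lemma converts an inequality between norms into an exact equation with a pointwise constraint.

\begin{lemma}\label{phase}
Let $K$ be a compact complex symmetric operator on $L^2$.

\noindent i) There is a unit vector $h$ with $Kh=\|K\|\overline h$.

\noindent ii) Let $c\in\C$ and $b>0$, and suppose that
\begin{equation}\label{test}
\|f+cKf\|\leq b\|Kf\|\quad\text{for some }f\neq0.
\end{equation}
Then there are a measurable function $\phi$ with $|\phi-c|\leq b$ and a vector $k\neq0$ such that $k+\phi Kk=0$.
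\end{lemma}

\begin{proof}
i) Let $Tf=\overline{Kf}$ and $s=\|K\|$. Complex symmetry means that $K^*f=\overline{K\overline f}$, so $T^2=K^*K$. By compactness, $T^2g=s^2g$ for some $g\neq0$. Then $h=Tg+sg$ satisfies $Th=sh$. If this vector vanishes, take $h=\I g$ instead; since $T$ is antilinear, $Th=-\I Tg=sh$. Now normalize $h$.

ii) If $I+cK$ is not injective, take $\phi=c$. Otherwise $I+cK$ is invertible, and $K'=K(I+cK)^{-1}$ is compact and complex symmetric. Since $K'$ maps $f+cKf\neq0$ to $Kf$, \eqref{test} gives $s:=\|K'\|\geq1/b$. By i), choose $h\neq0$ with $K'h=s\overline h$. Define $\psi=-s^{-1}h/\overline h$ where $h\neq0$, and $\psi=0$ elsewhere. Then $|\psi|\leq b$ and $h+\psi K'h=0$. With $k=(I+cK)^{-1}h$, this equation becomes $k+(c+\psi)Kk=0$.
\end{proof}

\begin{lemma}\label{norms}
Let $G:L^p\to L^{p'}$ be bounded and complex symmetric, and assume that $K_W$ is compact for every $0\leq W\in L^q$. Then
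\[
[G]_p=\sup_{W\geq0,\ \|W\|_q=1}\|K_W\|,\qquad[G]_p\leq\|G\|_{p\to p'}\leq2^{1/q}[G]_p.
\]
\end{lemma}

\begin{proof}
We have $1/p=1/2+1/(2q)$, that is, $2-p/q=p$. Therefore
\begin{equation}\label{factor}
\{f:\|f\|_p\leq1\}=\{W^{1/2}h:W\geq0,\ \|W\|_q=1,\ \|h\|\leq1\}.
\end{equation}
One inclusion is H\"older's inequality. For the other, given $\|f\|_p=1$, take $W=|f|^{p/q}$, or $W=1$ if $q=\infty$. By Lemma \ref{phase} i), $\|K_W\|=\sup_{\|h\|\leq1}|\int h\,K_Wh\,\rd x|$. Together with \eqref{factor}, this proves the identity.

The inequality $[G]_p\leq\|G\|_{p\to p'}$ is clear. Given unit vectors $f,g\in L^p$, take $W=\max(|f|,|g|)^{p/q}$, or $W=1$ if $q=\infty$. Then $\|W\|_q\leq2^{1/q}$, and $f=W^{1/2}h_1$, $g=W^{1/2}h_2$ with $\|h_1\|,\|h_2\|\leq1$. Hence $|\int g\,Gf\,\rd x|\leq\|K_W\|\leq2^{1/q}[G]_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
i) If $V=\phi W$ with $|\phi|\leq1$ and $z$ is an eigenvalue, then \eqref{BS} gives $\|K_W\|\geq1$. Conversely, if $\|K_W\|\geq1$, then \eqref{test} holds with $c=0$ and $b=1$, since a compact operator attains its norm. Lemma \ref{phase} and \eqref{BS} provide the potential.

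ii) By i) and homogeneity, $1/m_q(z;V_0)=\sup_{\|W\|_q=1}\|K_W\|$. Now apply Lemma \ref{norms}.

iii) For $q>n/2$ the embedding $H^1\subset L^{p'}$ is compact, and so is $G:L^p\to L^{p'}$. Since $L^p$ is reflexive, the supremum $N=[G]_p$ is attained. After multiplying a maximizer $f$ by a constant phase, $\int f\,Gf\,\rd x=N$. The functional $g\mapsto\re\int g\,Gg\,\rd x-N\|g\|_p^2$ has a maximum at $f$. Differentiating there and using complex symmetry, we get
\[
u:=Gf=N|f|^{p-2}\overline f.
\]
The stated potential satisfies $Vu=-f$, so $(H_{V_0+V}-z)u=0$. Also $|V|=N^{-1}|f|^{p/q}$ on $\{f\neq0\}$, so $\|V\|_q=1/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diss}]
Write $K=K_W=A+\I B$ with $A,B$ self-adjoint. Then $B=W^{1/2}\im R(z)W^{1/2}\geq0$. We apply Lemma \ref{phase} with $c=\tau+\I b$, where $\tau\in\R$. The disk $D(c,b)$ lies in the closed upper half-plane. Expanding the square shows that \eqref{test} is equivalent to
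\begin{equation}\label{test2}
\|f+\tau Kf\|^2\leq2b\langle f,Bf\rangle.
\end{equation}

\textbf{Step 1: proof of \eqref{diss1}.} Scale $W$ so that $\|K\|=1$. It suffices to obtain \eqref{test2} with $|c|+b\leq5/2$.

If $\|B\|\geq2/5$, take $\tau=0$, $b=5/4$, and let $f$ be an eigenvector for the largest eigenvalue of $B$. If $\|B\|<2/5$, there is an $f\neq0$ with $Af=\kappa f$ and $|\kappa|>3/5$. With $\tau=-1/\kappa$,
\[
\|f+\tau Kf\|^2=\tau^2\|Bf\|^2\leq\tfrac{25}9\cdot\tfrac25\langle f,Bf\rangle.
\]
So \eqref{test2} holds with $b=5/9$, and $|c|+b\leq\frac59(\sqrt{10}+1)<5/2$.

\textbf{Step 2: proof of \eqref{diss2}.} We claim that $W$ is admissible in the definition of $m_q^+(z)$ if and only if $\|B\|\geq1$. The potentials in question are $V=\phi W$ with $|\phi|^2\leq\im\phi$, that is, with $|\phi-\I/2|\leq1/2$.

If $\|B\|\geq1$, then \eqref{test2} holds with $\tau=0$ and $b=1/2$, and Lemma \ref{phase} gives such a $\phi$. Conversely, suppose that $k=-\phi v\neq0$ with $v=Kk$. Then
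\[
\langle k,Bk\rangle=\im\langle k,v\rangle=\int(\im\phi)|v|^2\,\rd x\geq\|k\|^2,
\]
so $\|B\|\geq1$. This proves the claim. Finally, by \eqref{factor} and the positivity of $\im R(z)$,
\[
\sup_{\|W\|_q=1}\|B\|=\sup_{\|f\|_p=1}\langle f,\im R(z)f\rangle=\|\im R(z)\|_{p\to p'}.\qedhere
\]
\end{proof}

\section{Resolvent estimates}

We use the following bounds from \cite[Proposition 2.1]{Cu}; the first goes back to \cite{DKS,FS,BDK}:
\begin{align}
\|R(z)\|_{p\to p'}&\lesssim|z|^{\sigma-\frac12},&&|\mu|\geq1,\label{res1}\\
\|R(z)\|_{p\to p'}&\lesssim d(z)^{-1}(1+|z|)^\sigma,&&|\mu|<1.\label{res2}
\end{align}
Since $R(z)$ is normal and $\im R(z)=(\im z)R(z)^*R(z)$, we also have
\begin{equation}\label{half}
\|R(z)\|_{p\to2}^2=\|R(z)\|_{2\to p'}^2\leq|\im z|^{-1}\|R(z)\|_{p\to p'}.
\end{equation}
The next lemma is a variant of the spectral splitting in \cite{BSSY,Cu24,Cu}.

\begin{lemma}\label{split}
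Let $\lambda\geq2$, $|\mu|\leq1$, $E=\re z$ and $d=d(z)>0$. Let $P$ be the spectral projection of $-\Delta_g$ for the interval $J=[E-\lambda/2,E+\lambda/2]$. Then
\begin{gather}
\|(I-P)R(z)\|_{p\to p'}\lesssim\lambda^{2\sigma-1},\label{far}\\
\|PR(z)\|_{p\to p'}\leq2\sum_{j\geq0}\frac{S_q(E,\min(2^jd,\lambda/2))}{2^jd}.\label{near}
\end{gather}
\end{lemma}

\begin{proof}
Let $z_1=(\lambda+\I)^2$, so that $|z-z_1|\lesssim\lambda$ and $\im z_1=2\lambda$. For real $s$, put
\[
F(s)=\mathbf 1(s\notin J)(s-z)^{-1}-(s-z_1)^{-1}.
\]
On $J$ we have $|s-z_1|\approx\lambda$. Off $J$ we have $|s-z_1|\lesssim|s-z|$ and $F(s)=(z-z_1)/((s-z)(s-z_1))$. In both cases $|F(s)|\lesssim\lambda|s-z_1|^{-2}$. By the spectral theorem, \eqref{half} and \eqref{res1},
\[
\|F(-\Delta_g)\|_{p\to p'}\lesssim\lambda\|R(z_1)\|_{p\to2}^2\lesssim\lambda^{2\sigma-1}.
\]
Adding $R(z_1)$ and using \eqref{res1} again gives \eqref{far}.

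For \eqref{near}, split the eigenvalues $s\in J$ according to $2^{j-1}d<|s-z|\leq2^jd$, $j\geq0$. The $j$-th part of $PR(z)$ has $L^2$ norm at most $2/(2^jd)$, and it is spectrally supported in $|s-E|\leq\min(2^jd,\lambda/2)$.
\end{proof}

For tori we need the following theorem of Wan and Yang \cite{WY}. Let $n\geq3$ and $2<r<2(n+1)/(n-1)$. Partition the $\delta$-neighborhood of the unit sphere in $\R^n$ into the usual caps $\theta$ of dimensions $\delta^{1/2}\times\dots\times\delta^{1/2}\times\delta$. If $F=\sum_\theta F_\theta$ with $\widehat{F_\theta}$ supported in $\theta$, then
\begin{equation}\label{dec}
\|F\|_{L^r(\R^n)}^2\leq C_{n,r}\sum_\theta\|F_\theta\|_{L^r(\R^n)}^2,
\end{equation}
where $C_{n,r}$ does not depend on $\delta$. The passage to cluster bounds is standard \cite{BD}.

\begin{lemma}\label{cluster}
Under the assumptions of Theorem \ref{torus}, $S_q(E,t)\lesssim(1+t)^{2\sigma}$ for $E\geq1$ and $0\leq t\leq\sqrt E$.
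\end{lemma}

\begin{proof}
We may assume that $t\geq1$ and that $E$ is large. Let $f$ be a function on $M$ whose frequencies $\xi\in2\pi\Gamma^*$ satisfy $||\xi|^2-E|\leq t$. The points $\xi/\sqrt E$ lie in the open $\delta$-neighborhood of the sphere, where $\delta=2t/E$. After a rotation of the caps, none of them lies on the boundary of a cap.

Apply \eqref{dec}, with $r=p'$, to $F(x)=f(x/\sqrt E)\psi(\eps x)$, where $0\neq\widehat\psi\in C_c^\infty$. Letting $\eps\to0$ gives $\|f\|_{p'}^2\lesssim\sum_\theta\|f_\theta\|_{p'}^2$ on $M$. The frequencies of $f_\theta$ lie in a box with $n-1$ sides of length $O(\sqrt t)$ and one of length $O(1)$, so their number is $O(t^{(n-1)/2})$. Interpolating between $L^2$ and $L^\infty$ gives $\|f_\theta\|_{p'}^2\lesssim t^{(n-1)/(2q)}\|f_\theta\|^2$. Sum over $\theta$ and note that $2\sigma=(n-1)/(2q)$.
\end{proof}

\section{Optimality of eigenvalue bounds}

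By \eqref{principle}, any test function $0\neq u\in C^\infty(M)$ yields a potential with the exact eigenvalue $z$:
\begin{equation}\label{quasi}
m_q(z)\leq2^{1/q}\,\frac{\|(-\Delta_g-z)u\|_p}{\|u\|_{p'}}.
\end{equation}

\subsection{General manifolds}

\begin{proof}[Proof of Theorem \ref{general}]
Put $\Lambda=|z|^{1/2}$ and $\nu=\max(1,|\mu|)$, so that $1\leq\nu\leq\Lambda$.

\textbf{Step 1: the upper bound.} Take Fermi coordinates $(t,y)\in\R\times\R^{n-1}$ in a small box around a geodesic segment. In these coordinates $g_{ij}=\delta_{ij}+O(|y|^2)$. Fix a nonzero smooth function $\chi$ supported in the box.

The choice $u=\chi(\Lambda t,\Lambda y)$ in \eqref{quasi} gives $m_q(z)\lesssim\Lambda^{2-n/q}$. This is \eqref{generalbound} for $q\leq(n+1)/2$. For larger $q$, take the Knapp example
\[
u=\e^{\I\lambda t}\chi(\nu t,\sqrt{\Lambda\nu}\,y).
\]
Its derivatives of order $j$ are $O(\Lambda^j)$, and $|y|^2\lesssim1/\Lambda$ on its support. Hence $\Delta_gu$ differs from $(\partial_t^2+\Delta_y)u$ by $O(\Lambda)$. Since $|\lambda^2-z|\lesssim\Lambda\nu$, it follows that $|(-\Delta_g-z)u|\lesssim\Lambda\nu$. The support of $u$ has volume $v\approx\nu^{-1}(\Lambda\nu)^{-(n-1)/2}$, and $\|u\|_{p'}\approx v^{1/p'}$. Therefore
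\[
m_q(z)\lesssim\Lambda\nu\,v^{1/q}\approx\Lambda^{1-\frac{n-1}{2q}}\nu^{1-\frac{n+1}{2q}}.
\]

\textbf{Step 2: the lower bound.} Let $|\mu|\geq1$. For $q\leq(n+1)/2$, use \eqref{principle} and \eqref{res1}. For larger $q$, note that $|s^2-z|=|s-\sqrt z||s+\sqrt z|\geq|\mu|\Lambda$ when $s\geq0$. Thus $\|R(z)\|\leq(\Lambda|\mu|)^{-1}$. Interpolation with \eqref{res1} at $q=(n+1)/2$ gives
\[
\|R(z)\|_{p\to p'}\lesssim\Lambda^{-\frac{2(1-\gamma)}{n+1}}(\Lambda|\mu|)^{-\gamma}=\Lambda^{2\sigma-1}|\mu|^{-\gamma},
\]
and \eqref{principle} completes the proof.
\end{proof}

\subsection{Zoll manifolds}

\begin{proof}[Proof of Theorem \ref{zoll}]
We have $\lambda=k+O(1)$, $|\mu|\leq1$ and $E_{k\pm1}-E_k=\pm2k+O(1)$. For large $k$, the projection $P$ in Lemma \ref{split} is therefore the projection onto the $k$-th cluster. It is complex symmetric and of finite rank. By Lemma \ref{norms} and \eqref{factor},
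\[
[P]_p=\sup_{\|W\|_q=1}\|PW^{1/2}\|^2=\|P\|_{p\to2}^2=S_k.
\]
For $|s-E_k|\leq a$ we have $|(s-z)^{-1}-(E_k-z)^{-1}|\leq2a|z-E_k|^{-2}$. Together with \eqref{far}, this gives
\[
\Big\|R(z)-\frac P{E_k-z}\Big\|_{p\to p'}\lesssim\frac{aS_k}{|z-E_k|^2}+k^{2\sigma-1}.
\]
The seminorm $[\,\cdot\,]_p$ is bounded by the operator norm, and $S_k\approx k^{2\sigma}$. The claim now follows from $1/m_q(z)=[R(z)]_p$.
\end{proof}

\subsection{Flat tori}

\begin{proof}[Proof of Theorem \ref{torus}]
\textbf{Step 1: proof of \eqref{toruslower}.} Let $|\mu|<1$ and $d=d(z)>0$. For $\lambda\leq2$, the claim follows from \eqref{res2}. For $\lambda\geq2$ we have $\lambda/2\leq\sqrt{\re z}$, so Lemmas \ref{split} and \ref{cluster} give
\[
\|R(z)\|_{p\to p'}\lesssim\lambda^{2\sigma-1}+\sum_{j\geq0}\frac{(1+2^jd)^{2\sigma}}{2^jd}\lesssim d^{-1}+d^{2\sigma-1}.
\]
Here we used $2\sigma<1$ and $d\lesssim\lambda$. The latter is \eqref{generalbound} for $q=\infty$, since $m_\infty(z)=d(z)$. Now apply \eqref{principle}.

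\textbf{Step 2: proof of \eqref{torusupper}.} A primitive vector of $\Gamma$, of length $\ell$, determines a simple closed geodesic. A tubular neighborhood of this geodesic is isometric to $(\R/\ell\Z)\times U$, where $U\subset\R^{n-1}$ is a ball centered at $0$. Fix $0\neq\chi\in C_c^\infty(U)$. For $\omega_j=2\pi j/\ell$ and $\eta\geq1$, let
\[
u=\e^{\I\omega_jt}\chi(\sqrt\eta\,y).
\]
Then $|(-\Delta_g-\omega_j^2)u|\lesssim\eta$, and the support of $u$ has volume $\approx\eta^{-(n-1)/2}$. Taking $\eta=1$ shows that there is an eigenvalue $E_j=\omega_j^2+O(1)$.

If $|z-E_j|\geq1$, take $\eta=|z-E_j|$ in \eqref{quasi}. This gives $m_q(z)\lesssim\eta^{1-(n-1)/(2q)}=\eta^{1-2\sigma}$. If $|z-E_j|\leq1$, the constant potential $z-E_j$ gives $m_q(z)\leq|z-E_j|\vol(M)^{1/q}$.

\textbf{Step 3.} An eigenvalue of $H_V$ with $|\mu|\geq1$ lies in the second set of \eqref{inclusion}, by \eqref{res1}. One with $|\mu|<1$ satisfies $d(z)\lesssim\rho+\rho^{1/(1-2\sigma)}$, by \eqref{toruslower}. By \eqref{torusupper}, distances of this order occur at the points $z=E_j+\I\eta$, where $d(z)=|\eta|$.
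\end{proof}

\section{Fixed potentials}

In this section it is essential that Theorem \ref{main} allows a complex background. We first note that, for any open set $\mathcal U\subset\C$,
\begin{equation}\label{open}
\{V\in L^q:\spec(H_V)\cap\mathcal U\neq\emptyset\}\ \text{ is open in }L^q.
\end{equation}
Indeed, on a small circle around an eigenvalue, the resolvent depends norm-continuously on $V$. So does the Riesz projection, which therefore remains nonzero.

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $V_0\in L^\infty$ and $|\im z|>4\|V_0\|_\infty$. Then $G=(H_{V_0}-z)^{-1}$ exists, and
\[
G-R(z)=-R(z)V_0(I+R(z)V_0)^{-1}R(z).
\]
By \eqref{half}, the right-hand side has $L^p\to L^{p'}$ norm at most $\frac12\|R(z)\|_{p\to p'}$. Hence \eqref{principle} gives
\begin{equation}\label{background}
\tfrac23\leq m_q(z;V_0)\,\|R(z)\|_{p\to p'}\leq4.
\end{equation}

Assume \eqref{uniform}. Given $V\in L^q$, write $V=V_0+V_1$ with $V_0$ bounded and $\|V_1\|_q$ sufficiently small. By \eqref{background}, $m_q(z;V_0)>\|V_1\|_q$ for all large $z\in\Omega$. So $\spec(H_V)\cap\Omega$ is bounded, and hence finite.

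Now assume that \eqref{uniform} fails. Let $\mathcal V_N$ be the set of $V\in L^q$ for which $H_V$ has an eigenvalue in $\Omega\cap\{|z|>N\}$. It is open by \eqref{open}. For every bounded $V_0$, \eqref{background} shows that $m_q(z;V_0)\to0$ along a sequence $z\to\infty$ in $\Omega$. Thus $V_0$ lies in the closure of $\mathcal V_N$, and $\mathcal V_N$ is dense. By Baire's theorem, so is $\bigcap_N\mathcal V_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
i) By \eqref{res1} and \eqref{res2}, condition \eqref{uniform} holds for $\Omega=\{|\im z|>\eps|z|^\sigma\}$ and every constant $\eps>0$. This proves the first assertion.

For the second, we may assume that $\eps(t)\geq(1+t)^{-\sigma/2}$. For large $k$, the points $z_k=E_k+2\I\eps(E_k)E_k^\sigma$ lie in $\Omega=\{|\im z|>\eps(|z|)|z|^\sigma\}$. Theorem \ref{zoll} gives $m_q(z_k)\approx\eps(E_k)\to0$, so \eqref{uniform} fails.

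ii) Assume (a). The eigenvalues are integers, so $S_{n/2}(E,t)\lesssim_\delta(1+t)E^\delta$ for $E\geq1$, $t\leq\sqrt E$ and every $\delta>0$. Interpolation with $S_\infty\leq1$ gives $S_q(E,t)\lesssim_\delta(1+t)^{n/(2q)}E^\delta$. By Lemma \ref{split},
\[
\|R(z)\|_{p\to p'}\lesssim_\delta1+|z|^\delta|\im z|^{\frac n{2q}-1}
\]
when $\lambda\geq2$, $|\mu|\leq1$ and $|\im z|\geq1$. For small $\delta$, this and \eqref{res1} give \eqref{uniform} on $\{|\im z|>|z|^\eps\}$, and (b) follows.

Assume (b), and let $0<\eps<1$. By Theorem \ref{fixed}, $\|R(N+2\I N^\eps)\|_{p\to p'}$ is bounded as $N\to\infty$. By \eqref{poisson}, $S_q(N,0)\lesssim_\eps N^\eps$. Bernstein's inequality now gives
\[
\|e\|_{2n/(n-2)}^2\lesssim N^{1-\frac n{2q}}\|e\|_{p'}^2\lesssim_\eps N^{1-\frac n{2q}+\eps}\|e\|^2.
\]
Taking $q$ close to $n/2$ proves (a).

iii) Denote the left- and right-hand sides by $\omega(V)$ and $s(V)$. We always have $s\leq\omega$. By \eqref{open}, $s$ is lower semicontinuous on $L^\infty$, so it is continuous at every point of a dense $G_\delta$ set.

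Suppose that $s(V)<\beta<\omega(V)$. By the Gearhart--Pr\"uss theorem \cite{Pr}, the $L^2$ norm of $(H_V-z)^{-1}$ is unbounded on $\{\im z>\beta\}$. Theorem \ref{main} with $q=\infty$ then gives potentials $V_j\to V$ in $L^\infty$ with $s(V_j)>\beta$. So $s$ is discontinuous at $V$.
\end{proof}

\section{The Euclidean case}

\begin{proof}[Proof of Theorem \ref{euclid}]
For $q<\infty$, multiplication by $W^{1/2}$ is compact from $H^1(\R^n)$ to $L^2(\R^n)$. So the proofs of Theorem \ref{main} i), ii) and Theorem \ref{diss} in Section \ref{secBS} apply without change.

Both $m_q(z)$ and $|z|^{1/2-\sigma}|\mu|^\gamma$ are homogeneous of degree $1-n/(2q)$ in $z$. We may therefore assume that $|\mu|=1$. The proof of Theorem \ref{general} then applies, with the uniform resolvent estimate of \cite{KRS} (see \cite{Fr1} for $n=2$) in place of \eqref{res1}.

Finally, let $n=3$ and $q=2$, so that $p=4/3$. The spectral measure of $-\Delta$ in the state $f$ has density
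\[
e_f(s)=\frac1{16\pi^3\sqrt s}\int_{|\xi|=\sqrt s}|\widehat f(\xi)|^2\,\rd S(\xi),\qquad\widehat f(\xi)=\int\e^{-\I x\cdot\xi}f(x)\,\rd x.
\]
Foschi \cite{Fo} proved that $\|\widehat f\|_{L^2(S^2)}\leq2\pi\|f\|_{4/3}$ and that $2\pi$ is the best constant. By scaling, $e_f(s)\leq(4\pi)^{-1}s^{-1/4}\|f\|_{4/3}^2$. For $z=|z|\e^{\I\theta}$ with $0<\theta<\pi$, we obtain
\[
\|\im R(z)\|_{\frac43\to4}\leq\frac1{4\pi}\im\int_0^\infty\frac{s^{-1/4}}{s-z}\,\rd s=\frac{\sin((\pi-\theta)/4)}{4\sin(\pi/4)}\,|z|^{-\frac14}\leq\frac14|z|^{-\frac14}.
\]
By \eqref{diss2}, $m_2^+(z)\geq4|z|^{1/4}$, which is \eqref{sixteen}.

For Schwartz functions $f$, we have $\langle f,\im R(1+\I\eta)f\rangle\to\pi e_f(1)$ as $\eta\downarrow0$. Since Foschi's constant is optimal, it follows that $\|\im R(1+\I\eta)\|_{4/3\to4}\to1/4$. By \eqref{diss2}, $m_2^+(1+\I\eta)\to4$, so the constant in \eqref{sixteen} cannot be lowered.
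\end{proof}

\end{document}
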